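\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}

\let\div\relax
\DeclareMathOperator\div{div}
\DeclareMathOperator\curl{curl}
\DeclareMathOperator\tr{tr}
\newcommand\dd{\partial}
\newcommand\grad{\nabla}
\newcommand\Rt{{\mathbb R^3}}
\newcommand\cS{\mathcal S}
\newcommand\cD{\mathcal D}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[A short proof of double exponential regularity]{A short proof of double exponential regularity for the Navier--Stokes equations in weighted critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Palasek proved that a classical solution of the three-dimensional Navier--Stokes equations is bounded by a double exponential of $\|r^{1-\frac3q}u\|_{L_t^\infty L_x^q}$, where $r$ is the distance to an axis, when $3<q<\infty$ or when $u$ is axisymmetric and $2<q\leq3$. We give a short proof of this theorem in its full range, together with the resulting double logarithmic blowup rate. The proof uses the local energy identity, the Caffarelli--Kohn--Nirenberg criterion, and one application of an elementary Carleman inequality on each side of a plane. It needs no frequency decomposition, no epochs of regularity, and no separate unique continuation argument.
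\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The subject of this note is the incompressible Navier--Stokes system on $\Rt$ with unit viscosity,
\begin{equation}\label{NS}
\dd_tu+u\cdot\grad u+\grad p-\Delta u=0,\qquad\div u=0.
\end{equation}
A \emph{classical solution} is a smooth pair $(u,p)$ whose pressure is the one selected by the Leray projection, $p=(-\Delta)^{-1}\div\div(u\otimes u)$. We will not need the energy to be finite. The system is invariant under $u\mapsto\rho u(\rho^2t,\rho x)$, and a norm preserved by this map is called critical.

Escauriaza, Seregin, and \v{S}ver\'ak \cite{ess} showed by compactness and backward uniqueness that a solution cannot blow up while it remains bounded in the critical space $L^3$. Tao \cite{tao} made this effective, bounding the solution by a triple exponential of $\|u\|_{L_t^\infty L_x^3}$, and Barker and Prange \cite{bp} developed a version of his method in physical space. Palasek \cite{pal} removed one exponential for solutions obeying
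\begin{equation}\label{critical}
\|r^{1-\frac3q}u\|_{L_t^\infty L_x^q}\leq A,\qquad r:=\sqrt{x_1^2+x_2^2},
\end{equation}
where $A\geq2$ and
\begin{equation}\label{cases}
3<q<\infty,\qquad\text{or}\qquad2<q\leq3\text{ and $u$ is axisymmetric.}
\end{equation}
Double exponential bounds have since been proved by O\.za\'nski and Palasek \cite{op} for axisymmetric solutions in $L_t^\infty L_x^{3,\infty}$, and by Liu and Meng \cite{lm} for all solutions in $L_t^\infty L_x^3$. Each of these recovers the case $q=3$ of \cite{pal}. For $q\neq3$ the norm in \eqref{critical} controls neither $L^3$ nor $L^{3,\infty}$, and we know of no proof besides the original one.

Our purpose is to give a much shorter proof of the two main results of \cite{pal}. Write $\omega=\curl u$.

\begin{theorem}\label{regtheorem}
Let $u$ be a classical solution of \eqref{NS} on $[0,T]\times\Rt$ for which \eqref{critical} and \eqref{cases} hold. For every $j\geq0$ there is $C=C(q,j)$ such that, on $(0,T]\times\Rt$,
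\[
|\grad^ju(t,x)|\leq\exp\exp(A^C)\,t^{-\frac{j+1}2},\qquad|\grad^j\omega(t,x)|\leq\exp\exp(A^C)\,t^{-\frac{j+2}2}.
\]
\end{theorem}

\begin{theorem}\label{blowuptheorem}
Assume \eqref{cases}, and let $u$ be a classical solution on $[0,T_*)\times\Rt$ that blows up at $T_*<\infty$, that is, $\limsup_{t\uparrow T_*}\|u(t)\|_{L^\infty}=\infty$. Then for some $c=c(q)>0$,
\[
\limsup_{t\uparrow T_*}\frac{\|r^{1-\frac3q}u(t)\|_{L^q(\Rt)}}{(\log\log\frac1{T_*-t})^c}=+\infty.
\]
\end{theorem}

\begin{remark}
As in \cite{pal}, axisymmetry can be relaxed to the comparability of $|u|$ with an axisymmetric function, since it enters only in Lemma \ref{morrey}. Also, for $3<q<4$ both theorems remain true with $r$ replaced by $|x_1|$, an extension suggested in \cite{pal}. One makes this replacement throughout the proof. The weight in the proof of Lemma \ref{morrey} stays locally integrable because $q<4$, and at the end of Proposition \ref{main} one translates in both $x_2$ and $x_3$.
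\end{remark}

Here is the argument. Let $\lambda$ be a large power of $A$. Among $\exp(\lambda^{O(1)})$ disjoint cylindrical shells, one carries an exponentially small part of the critical norm at the final time. We rescale this shell to unit size and show that the rescaled solution is bounded. By $\varepsilon$-regularity, $|\grad^ju|\leq(A^{O(1)}/r)^{j+1}$. Hence on each side of the plane $x_1=0$ the vorticity solves a heat equation whose drift and potential have the critical singularities $A^{O(1)}/|x_1|$ and $A^{O(1)}/x_1^2$. A Carleman inequality with the weight
\[
\phi(t,x)=\lambda e^tx_1^{3/2}-\tfrac1{25}|x|^2
\]
absorbs such coefficients. It shows that $\omega$ is small, for a time of order one and in a large ball, everywhere outside the slab $|x_1|\leq\lambda^{-1/3}$. This slab is so thin that H\"older's inequality and the local energy bound dispose of it. So $\omega$ is small in the whole ball. Then $u$ is small too, and $\varepsilon$-regularity finishes the proof.

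The simplification comes from the thinness of the slab. In \cite{tao} and \cite{pal}, backward uniqueness is used only far from the concentration. A second Carleman inequality, applied during an epoch of regularity, has to bridge the gap. Here there is no gap to bridge. We also do without the weighted Bernstein inequalities, the iterated decomposition of $u$, the total speed bound, the back propagation of frequency bubbles, and the final enstrophy estimate of \cite{pal}. Apart from the Sobolev and Calder\'on--Zygmund inequalities, the only result we quote for Theorem \ref{regtheorem} is the classical criterion of Caffarelli, Kohn, and Nirenberg.

Several ingredients are borrowed. Counting disjoint scales at the final time is Tao's idea \cite{tao}, used here in contrapositive form. The observation that \eqref{critical} is subcritical away from the axis, and that this saves an exponential, is Palasek's \cite{pal}. Working in physical space with $\varepsilon$-regularity follows \cite{bp}. Lemma \ref{energy} is a variant of the local energy bounds in \cite{gp,hwz}. Slab geometry, and a div--curl argument passing from small vorticity to small local energy, appear in \cite{lm}. Our weight descends from the half-space weight of \cite{ess}, which combines a power of the normal variable between $1$ and $2$ with a Gaussian; see \cite{ls,ww} for relatives in cones. What we add is a quantitative form that tolerates large critical coefficients close to the boundary, and its use to bypass unique continuation.

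Section \ref{prelim} fixes notation. Section \ref{estimates} derives the energy and off-axis bounds, Section \ref{carleman} proves the Carleman inequality and the backward uniqueness estimate, and Section \ref{theorems} proves the theorems.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

Constants in $\lesssim$ and $O(\cdot)$ depend only on $q$, unless a subscript says otherwise. We write $B(y,\rho)$ for a ball, $B_\rho=B(0,\rho)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $r(y)=\sqrt{y_1^2+y_2^2}$. Norms $\|\cdot\|_a$ are those of $L^a(\Rt)$, and $H=\dd_t-\Delta$. Put
\[
\delta=1-\tfrac3q\quad\text{if }q>3,\qquad\delta=1-\tfrac2q\quad\text{if }2<q\leq3,
\]
so that $0<\delta<1$. By continuity and Fatou's lemma, \eqref{critical} holds at every time. Conditions \eqref{critical} and \eqref{cases} are preserved by rescaling and by translations in $t$ and $x_3$.

We measure local energy by
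\[
m(t;y,\rho)=\frac1\rho\int_\Rt|u(t,x)|^2\Big\langle\frac{x-y}\rho\Big\rangle^{-3}dx,\qquad m(t)=m(t;0,1).
\]
Passing from $u$ to $\rho u(t_0+\rho^2t,y+\rho x)$ turns $m(t_0+\rho^2t;y,\rho)$ into $m(t)$.

\subsection{The pressure and $\varepsilon$-regularity}

We have $p=\Pi(u\otimes u)$, where
\[
\Pi F(x)=-\tfrac13\tr F(x)+\mathrm{p.v.}\int_\Rt\kappa(x-y):F(y)\,dy,\qquad|\kappa(x)|\lesssim|x|^{-3}.
\]
The operator $\Pi$ is bounded on $L^a$ for $1<a<\infty$. For $F=u\otimes u$ the integral converges at infinity whenever $m(t)<\infty$, which Lemma \ref{morrey} will guarantee.

We use the criterion of \cite{ckn} in the following form, which is \cite[Lemma 2.2]{ess} for smooth solutions.

\begin{lemma}\label{ckn}
There are absolute constants $\varepsilon_*>0$ and $C_j$ such that every smooth solution of \eqref{NS} on $[-1,0]\times\overline{B_1}$ with
\[
\int_{-1}^0\int_{B_1}\big(|u|^3+|p|^{3/2}\big)\,dx\,dt<\varepsilon_*
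\]
satisfies $|\grad^ju(0,0)|\leq C_j$ for all $j\geq0$.
\end{lemma}

\section{Estimates for critically bounded solutions}\label{estimates}

\subsection{A Morrey bound}

\begin{lemma}\label{morrey}
If \eqref{critical} and \eqref{cases} hold, then for all $t$, $y$, and $\rho>0$,
\[
m(t;y,\rho)\lesssim A^2\big(1+r(y)/\rho\big)^{-2\delta}.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{ball}
\int_{B(y,\rho)}|u|^2\,dx\lesssim A^2\rho\,\big(1+r(y)/\rho\big)^{-2\delta}.
\end{equation}
By scaling take $\rho=1$, and let $B=B(y,1)$. If $r(y)\leq2$, H\"older's inequality gives
\[
\int_B|u|^2\leq A^2\Big(\int_Br^{-\frac{2(q-3)}{q-2}}\Big)^{1-\frac2q}\lesssim A^2,
\]
because $\frac{2(q-3)}{q-2}<2$. If $r(y)>2$, then $r\sim r(y)$ on $B$, so
\[
\|u\|_{L^2(B)}\lesssim r(y)^{-1+\frac3q}\|r^{1-\frac3q}u\|_{L^q(B)}.
\]
The last norm is at most $A$. In the axisymmetric case it is $\lesssim Ar(y)^{-1/q}$, since $B$ has $\gtrsim r(y)$ disjoint rotations about the axis. This proves \eqref{ball}. Summing over dyadic balls,
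\[
m(t;y,1)\lesssim\sum_{k\geq0}2^{-3k}\int_{B(y,2^k)}|u|^2\lesssim A^2(1+r(y))^{-2\delta}\sum_{k\geq0}2^{-2k(1-\delta)}.
\]
The series converges, and general $\rho$ follows by scaling.
\end{proof}

\subsection{Local energy}

The next lemma does not use \eqref{critical}, so it may be applied about any center and at any scale.

\begin{lemma}\label{energy}
Let $u$ be a classical solution on $[-4,0]$ with $m$ bounded, and put $E=\int_{-4}^0(m+m^3)\,dt$. Then
\begin{equation}\label{lei}
\sup_{-1\leq t\leq0}\int_{B_2}|u|^2\,dx+\int_{-1}^0\int_{B_2}|\grad u|^2\,dx\,dt\lesssim E.
\end{equation}
Moreover, there is an absolute $\varepsilon_0>0$ such that $E\leq\varepsilon_0$ implies $|\grad^ju(0,0)|\leq C_j$ for all $j\geq0$.
\end{lemma}

\begin{proof}
Fix $\psi\in C_c^\infty((-4,0]\times B_3)$ with $0\leq\psi\leq1$ and $\psi=1$ on $[-1,0]\times B_2$. At each time put $X=\|\psi^2u\|_6$, so that $X\lesssim\|\psi^2\grad u\|_2+m^{1/2}$ by Sobolev's inequality. Multiplying \eqref{NS} by $2\psi^4u$ gives
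\begin{align*}
\frac d{dt}\int\psi^4|u|^2+2\int\psi^4|\grad u|^2&=\int|u|^2(\dd_t+\Delta)\psi^4+\int(|u|^2+2p)\,u\cdot\grad\psi^4\\
&\lesssim m+\big(\|\psi|u|^2\|_{6/5}+\|\psi p\|_{6/5}\big)X.
\end{align*}
Since $\psi|u|^2=|u|^{3/2}|\psi^2u|^{1/2}$, H\"older's inequality gives $\|\psi|u|^2\|_{6/5}\lesssim m^{3/4}X^{1/2}$. For the pressure, write
\[
\psi p(x)=\Pi(\psi u\otimes u)(x)+\int\big(\psi(x)-\psi(y)\big)\kappa(x-y):(u\otimes u)(y)\,dy.
\]
The last kernel is $O(\min(|x-y|^{-2},|x-y|^{-3}))$, so its norm in $L_x^{6/5}(B_3)$ is $O(\langle y\rangle^{-3})$. Hence $\|\psi p\|_{6/5}\lesssim m^{3/4}X^{1/2}+m$. By Young's inequality, the right side of the energy identity is at most
\[
O\big(m+m^{3/4}X^{3/2}+mX\big)\leq\|\psi^2\grad u\|_2^2+O(m+m^3).
\]
Integrating in time proves \eqref{lei}.

Interpolation and \eqref{lei} give $\|u\|_{L^3([-1,0]\times B_2)}^2\lesssim E$. On $B_1$ we have $|p|\leq|\Pi(1_{B_2}u\otimes u)|+O(m)$, and $m^{3/2}\leq m+m^3$. Therefore
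\[
\int_{-1}^0\int_{B_1}\big(|u|^3+|p|^{3/2}\big)\,dx\,dt\lesssim E^{3/2}+E,
\]
and Lemma \ref{ckn} applies if $E$ is small.
\end{proof}

\subsection{Bounds away from the axis}

From now on $M=KA^{1/\delta}$, where $K=K(q)\geq2$ is fixed in the following proof.

\begin{prop}\label{offaxis}
Let $d>0$, and let $u$ be a classical solution on $[t_0-d^2,t_0]$ satisfying \eqref{critical} and \eqref{cases}. If $r(y)\geq d$, then $|\grad^ju(t_0,y)|\lesssim_j(M/d)^{j+1}$ for all $j\geq0$.
\end{prop}

\begin{proof}
Put $\rho=d/M$, so $4\rho^2\leq d^2$. Lemma \ref{morrey} gives $m(t;y,\rho)\lesssim A^2M^{-2\delta}=K^{-2\delta}$. For $K$ large, the solution $\rho u(t_0+\rho^2t,y+\rho x)$ therefore has $E\leq\varepsilon_0$, and Lemma \ref{energy} applies.
\end{proof}

\section{A Carleman estimate}\label{carleman}

This section is linear, and all its constants are absolute. For $\lambda>0$, $t\leq0$, and $x_1>0$, define
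\[
h=\lambda e^tx_1^{3/2},\qquad\phi=h-\beta|x|^2,\qquad\beta=\tfrac1{25},
\]
and let $U=\{(t,x):t\leq0,\ x_1>0,\ \phi>1\}$. The convexity of $x_1^{3/2}$ will absorb the singular coefficients. The term $-\beta|x|^2$ makes $U$ bounded, and the factor $e^t$ pays for the concavity of that term. Functions in $C_c^\infty(U)$ need not vanish at $t=0$.

\begin{lemma}\label{carlemanlemma}
Every scalar or vector valued $f\in C_c^\infty(U)$ satisfies
\[
\iint\Big(\frac{h^3}{x_1^4}|f|^2+\frac h{x_1^2}|\grad f|^2\Big)e^{2\phi}\,dx\,dt\lesssim\iint|Hf|^2e^{2\phi}\,dx\,dt+\int_{t=0}\frac{h^2}{x_1^2}|f|^2e^{2\phi}\,dx.
\]
\end{lemma}

\begin{proof}
It suffices to treat real scalar $f$. Put $v=e^\phi f$ and $V=\phi_t+|\grad\phi|^2$. Then $e^\phi Hf=\cS v+\cD v$, where
\[
\cS=-\Delta-V,\qquad\cD=\dd_t+2\grad\phi\cdot\grad+\Delta\phi.
\]
Note that $2v\,\cD v=\dd_t(v^2)+2\div(v^2\grad\phi)$. Integration by parts in $x$ gives
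\begin{align*}
-2\int\Delta v\,\cD v&=\frac d{dt}\int|\grad v|^2+\int\big(4D^2\phi(\grad v,\grad v)-(\Delta^2\phi)v^2\big),\\
-2\int Vv\,\cD v&=-\frac d{dt}\int Vv^2+\int(V_t+2\grad\phi\cdot\grad V)v^2.
\end{align*}
Add these, integrate over $t\leq0$, and discard the nonnegative terms $\iint(\cD v)^2$ and $\int_{t=0}|\grad v|^2$ in the expansion of $\iint(\cS v+\cD v)^2$. We obtain
\begin{equation}\label{identity}
\iint\big((\cS v)^2+4D^2\phi(\grad v,\grad v)+Qv^2\big)\leq\iint|Hf|^2e^{2\phi}+\int_{t=0}Vv^2,
\end{equation}
where
\[
Q=\phi_{tt}+4\grad\phi\cdot\grad\phi_t+4D^2\phi(\grad\phi,\grad\phi)-\Delta^2\phi.
\]

We now compute on $U$, writing primes for $x_1$-derivatives and $s=h/x_1^2$. There $h\geq1$ and $\beta|x|^2\leq h$, so $s\geq\beta$. We have $\phi_t=\phi_{tt}=h$, $D^2\phi=h''e_1\otimes e_1-2\beta I$, and
\[
x_1h'=\tfrac32h,\qquad(h')^2=\tfrac94hs=3hh'',\qquad h''=\tfrac34s,\qquad0\leq h'''',\,s''\leq hs^2.
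\]
Since $|\grad\phi|^2=(h')^2-6\beta h+4\beta^2|x|^2$, and likewise for $(\dd_1\phi)^2$ with $x_1$ in place of $|x|$,
\begin{equation}\label{gradphi}
(h')^2-6\beta h\leq(\dd_1\phi)^2\leq|\grad\phi|^2\leq(h')^2,\qquad1\leq V\leq h+(h')^2\lesssim hs.
\end{equation}
Consequently
\begin{align*}
Q&=h+4(h')^2-12\beta h+4h''(\dd_1\phi)^2-8\beta|\grad\phi|^2-h''''\\
&\geq(1-12\beta)h+(4-16\beta)(h')^2+\big(\tfrac{27}4-1\big)hs^2\\
&\geq\tfrac12V+5hs^2.
\end{align*}
Next, $4D^2\phi\geq-8\beta I\geq-\frac13I$. Using $V\geq1$,
\[
\tfrac13\int|\grad v|^2=\tfrac13\int(v\,\cS v+Vv^2)\leq\int\big(\tfrac16(\cS v)^2+\tfrac12Vv^2\big).
\]
So the left side of \eqref{identity} is at least $\iint(\frac56(\cS v)^2+5hs^2v^2)$.

To recover the gradient, integrate by parts once more and use \eqref{gradphi}:
\[
\int s|\grad v|^2=\int\big(sv\,\cS v+(sV+\tfrac12s'')v^2\big)\lesssim\int\big((\cS v)^2+hs^2v^2\big).
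\]
Finally, $s|\grad f|^2e^{2\phi}\leq2s|\grad v|^2+2s|\grad\phi|^2v^2\lesssim s|\grad v|^2+hs^2v^2$. Since $hs^2=h^3/x_1^4$ and $V\lesssim h^2/x_1^2$, the lemma follows from \eqref{identity}.
\end{proof}

Cutting off along a level set of $\phi$ gives the estimate we need.

\begin{prop}[Backward uniqueness up to a thin slab]\label{backward}
Let $\lambda$ exceed a large absolute constant, and let $\Omega=\{x_1\geq\lambda^{-1},\ |x|\leq\lambda^3\}$. Suppose that $w$ is smooth on $[-\lambda,0]\times\Omega$ and satisfies there
\begin{equation}\label{hyp}
|Hw|\leq\frac{\lambda^{1/5}}{x_1}|\grad w|+\frac{\lambda^{2/5}}{x_1^2}|w|,\qquad|w|+|\grad w|\leq\lambda^4,\qquad|w(0,\cdot)|\leq e^{-\lambda^5}.
\end{equation}
Then
\[
\int_{-4}^0\int_{\{x_1\geq\lambda^{-1/3},\ |x|\leq\lambda^{1/5}\}}|w|^2\,dx\,dt\leq\lambda^{-1}.
\]
\end{prop}

\begin{proof}
On $U$ we have $\beta|x|^2\leq h\leq\lambda|x|^{3/2}$, so $|x|\lesssim\lambda^2$ and $\lambda x_1^{3/2}\lesssim\lambda^4$. From $h\geq1$ we then get $x_1\geq\lambda^{-2/3}$ and $e^{-t}\lesssim\lambda^4$. Thus $U\subset[-\lambda,0]\times\Omega$. On $U$ we also have $\phi\leq h\leq\lambda^5$, and $\phi_t$, $\grad\phi$, $\Delta\phi$ are bounded by $\lambda^{O(1)}$.

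Let $\Lambda=\lambda^{1/2}/100$. Fix a smooth $\chi:\mathbb R\to[0,1]$ that vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Then $f=\chi(\phi-\Lambda)w$ belongs to $C_c^\infty(U)$, and the product rule and \eqref{hyp} give
\[
|Hf|\leq\frac{\lambda^{1/5}}{x_1}|\grad f|+\frac{\lambda^{2/5}}{x_1^2}|f|+\lambda^{O(1)}1_{\{\Lambda\leq\phi\leq\Lambda+1\}}.
\]
Insert this in Lemma \ref{carlemanlemma}. On the support of $f$ we have $h\geq\Lambda\gg\lambda^{2/5}$, so the first two terms are absorbed by the left side. The third contributes at most $\lambda^{O(1)}e^{2\Lambda}$. The term at $t=0$ is at most $\lambda^{O(1)}$, because $|f|e^\phi\leq1$ there. As $h^3/x_1^4\geq\beta^2$ on $U$, we conclude that
\[
\iint|f|^2e^{2\phi}\,dx\,dt\leq\lambda^{O(1)}e^{2\Lambda}.
\]
On the region in the statement, $\phi\geq e^{-4}\lambda^{1/2}-\lambda^{2/5}\geq\frac32\Lambda$, and in particular $f=w$. The integral to be estimated is therefore at most $\lambda^{O(1)}e^{-\Lambda}\leq\lambda^{-1}$.
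\end{proof}

\section{Proof of Theorems \ref{regtheorem} and \ref{blowuptheorem}}\label{theorems}

Fix $\lambda=A^{C_0}$, where $C_0=C_0(q)$ is large. Since $A\geq2$, this makes $\lambda$ larger than any given constant times any given power of $A$ or $M$. The next proposition says that one nearly empty shell at the final time forces regularity at the scale of that shell.

\begin{prop}\label{main}
Let $u$ be a classical solution on $[-\lambda^8,0]$ satisfying \eqref{critical} and \eqref{cases}. If
\begin{equation}\label{empty}
\int_{\{\lambda^{-2}<r\leq\lambda^4\}}r^{q-3}|u(0,x)|^q\,dx\leq e^{-\lambda^6},
\end{equation}
then $\|\grad^ju(0)\|_\infty\lesssim_jM^{j+1}$ for all $j\geq0$.
\end{prop}

\begin{proof}
\emph{Step 1: the vorticity is small outside a slab.} We verify \eqref{hyp} for $w=\omega$. Proposition \ref{offaxis} with $d=r(x)$ gives
\begin{equation}\label{coeff}
|\grad^ju|\lesssim(M/r)^{j+1}\quad\text{on }[-\lambda,0]\times\{0<r\leq2\lambda^3\},\qquad j=0,1,2.
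\end{equation}
We have $H\omega=\omega\cdot\grad u-u\cdot\grad\omega$, and $r\geq x_1\geq\lambda^{-1}$ on $\Omega$. So the first two conditions in \eqref{hyp} hold once $\lambda\gg M^5$.

For the third, let $x\in\Omega$, $\ell=e^{-2\lambda^5}$, and $B=B(x,\ell)$. This ball lies in $\{(2\lambda)^{-1}\leq r\leq2\lambda^3\}$. Average $\grad u(0)$ against a bump function of unit mass supported in $B$, and integrate by parts. By \eqref{empty}, H\"older's inequality, and \eqref{coeff},
\begin{align*}
|\omega(0,x)|&\lesssim\ell^{-4}\|u(0)\|_{L^1(B)}+\ell\,\|\grad^2u(0)\|_{L^\infty(B)}\\
&\leq\lambda^{O(1)}\big(e^{8\lambda^5-\lambda^6/q}+e^{-2\lambda^5}\big).
\end{align*}
Hence $|\omega(0,x)|\leq e^{-\lambda^5}$. The same reasoning applies to $w(t,x)=\omega(t,-x_1,x_2,x_3)$, so Proposition \ref{backward} yields
\begin{equation}\label{outside}
\int_{-4}^0\int_{\{|x_1|\geq\lambda^{-1/3},\ |x|\leq\lambda^{1/5}\}}|\omega|^2\,dx\,dt\leq2\lambda^{-1}.
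\end{equation}

\emph{Step 2: the slab is negligible.} Let $R=\lambda^{1/33}$, so that $4\leq2R\leq\lambda^{1/5}$. Lemma \ref{morrey} and \eqref{lei}, applied at scale $R$, give
\[
\int_{-4}^0\int_{B_{2R}}|\omega|^2\,dx\,dt\lesssim A^6R.
\]
The slab $B_{2R}\cap\{|x_1|\leq\lambda^{-1/3}\}$ has volume $O(R^2\lambda^{-1/3})=O(R^{-9})$. Apply H\"older's inequality $\|\omega\|_{L^{12/7}(G)}^2\leq|G|^{1/6}\|\omega\|_{L^2(G)}^2$ to the slab and to its complement in $B_{2R}$, using \eqref{outside} for the latter. We find
\begin{equation}\label{smallcurl}
\int_{-4}^0\|\omega(t)\|_{L^{12/7}(B_{2R})}^2\,dt\lesssim R^{-3/2}A^6R+R^{1/2}\lambda^{-1}\lesssim A^6R^{-1/2}.
\end{equation}

\emph{Step 3: the velocity is small.} Take $\eta\in C_c^\infty(B_{2R})$ with $0\leq\eta\leq1$, $\eta=1$ on $B_R$, and $|\grad\eta|\lesssim R^{-1}$. The Sobolev and Calder\'on--Zygmund inequalities, followed by H\"older's inequality and \eqref{ball}, give at each time
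\begin{align*}
\|\eta u\|_4&\lesssim\|\curl(\eta u)\|_{12/7}+\|\div(\eta u)\|_{12/7}\\
&\lesssim\|\omega\|_{L^{12/7}(B_{2R})}+R^{-3/4}\|u\|_{L^2(B_{2R})}\lesssim\|\omega\|_{L^{12/7}(B_{2R})}+AR^{-1/4}.
\end{align*}
Splitting the integral defining $m(t)$ at $|x|=R$, we have
\[
m(t)\lesssim\|\eta u(t)\|_4^2+R^{-2}m(t;0,R)\lesssim\|\omega(t)\|_{L^{12/7}(B_{2R})}^2+A^2R^{-1/2}.
\]
If $|y|\leq1$, then $m(t;y,1)\lesssim m(t)\lesssim A^2$. So \eqref{smallcurl} implies
\[
\int_{-4}^0\big(m(t;y,1)+m(t;y,1)^3\big)\,dt\lesssim A^{10}R^{-1/2}.
\]
The left side is at most $\varepsilon_0$ when $C_0$ is large, and Lemma \ref{energy} gives $|\grad^ju(0,y)|\leq C_j$ for $|y|\leq1$. The hypotheses are invariant under translation in $x_3$, so the same bound holds whenever $r(y)\leq1$. For $r(y)\geq1$, use Proposition \ref{offaxis} with $d=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regtheorem}]
By scaling it suffices to take $t=1$. Let $N=\lceil A^qe^{\lambda^6}\rceil$ and $\rho_k=\lambda^{-6k}$. The shells
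\[
\{\lambda^{-2}\rho_k<r\leq\lambda^4\rho_k\},\qquad k=1,\dots,N,
\]
are disjoint. By \eqref{critical}, the integral of $r^{q-3}|u(1,x)|^q$ over one of them is at most $A^q/N\leq e^{-\lambda^6}$. For that $k$, the solution $\rho_ku(1+\rho_k^2t,\rho_kx)$ is defined on $[-\lambda^8,0]$ and satisfies \eqref{empty}. Proposition \ref{main} gives
\[
\|\grad^ju(1)\|_\infty\lesssim_j(M/\rho_k)^{j+1}\leq(M\lambda^{6N})^{j+1}\leq\exp\exp(A^{O_j(1)}).
\]
The bound for $\grad^j\omega$ follows from the one for $\grad^{j+1}u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowuptheorem}]
Let $C=C(q,0)$ be as in Theorem \ref{regtheorem}, and put $c=1/(2C)$ and $L(t)=\log\log\frac1{T_*-t}$. If the limit superior were finite, there would be $b\geq2$ and $t_1<T_*$ with $L\geq1$ and $\|r^{1-\frac3q}u(t)\|_q\leq bL(t)^c$ on $[t_1,T_*)$. Since $L$ is increasing, Theorem \ref{regtheorem} on $[t_1,t]$ gives
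\[
\|u(t)\|_\infty\leq(t-t_1)^{-1/2}\exp\exp\big(b^CL(t)^{1/2}\big)\leq(T_*-t)^{-1/4}
\]
for $t$ near $T_*$. This is below Leray's blowup rate \cite{leray}. Indeed, for $t_2<t<T_*$ with $t_2$ near $T_*$, Duhamel's formula gives
\begin{align*}
\|u(t)\|_\infty&\leq\|u(t_2)\|_\infty+O\Big(\int_{t_2}^t(t-\tau)^{-1/2}\|u(\tau)\|_\infty^2\,d\tau\Big)\\
&\leq\|u(t_2)\|_\infty+O\big((T_*-t_2)^{1/4}\big)\sup_{t_2\leq\tau\leq t}\|u(\tau)\|_\infty,
\end{align*}
where we used $\|u(\tau)\|_\infty\leq(t-\tau)^{-1/4}$. If $T_*-t_2$ is small enough, it follows that $\|u(t)\|_\infty\leq2\|u(t_2)\|_\infty$ on $[t_2,T_*)$. This contradicts blowup at $T_*$.
\end{proof}

\end{document}
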